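\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}

\title{Countable homogeneous $n$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

We characterize the countable homogeneous $n$-graphs for all finite $n$, with arbitrary graphs on the parts and finitely many colours between them. This problem was posed by Cherlin, and solved by Lockett and Truss when all the parts are null. Five explicit constructions reduce it to a class of `basic' $n$-graphs, for which we give a necessary and sufficient condition on the omitted subgraphs. For infinite primitive parts, the omitted triangles must satisfy a four-point condition and a Helly condition, and the larger minimally omitted graphs need only avoid certain colours.

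\section{Introduction}

An \emph{$n$-graph} has its vertices divided into \emph{parts} $V_0,\ldots,V_{n-1}$. Each part carries a graph, and each pair of vertices from different parts $V_i,V_j$ has a colour from a finite set $C_{ij}$. It is \emph{homogeneous} if every isomorphism between finite induced subgraphs, preserving parts and colours, extends to an automorphism. Cherlin \cite{Ch} asked for a classification of the countable homogeneous $n$-graphs.

The case $n=1$ is due to Gardiner \cite{Ga} and Lachlan and Woodrow \cite{LW}. For null parts the problem was solved by Jenkinson, Seidel and Truss \cite{JST} with two colours, and by Lockett and Truss \cite{LT} with any finite number. The classifications known for other parts have two colours between the parts. Heinrich, Schneider and Schweitzer \cite{HSS} treated finite structures. For $n=2$, Brenner and Heinrich \cite{BH} treated two disjoint unions of cliques. Rose \cite{Ro} treated such a union paired with a random or Henson graph, and also the cases of two random graphs and of two generic triangle-free graphs. Even the case of two arbitrary Henson graphs and two colours appears to have remained open.

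Here we place no restriction on the parts. As in \cite{LT}, the answer is a criterion on families of omitted graphs. Sections 2 and 3 reduce the problem to basic $n$-graphs. Sections 4 and 5 extend the non-monic realization theorem and the non-complication theorem of \cite{LT} to these. The characterization is given by Theorems \ref{basic} and \ref{all}, and its simpler form for primitive parts by Corollary \ref{prim}.

Several ideas are borrowed. The device of splitting a vertex in two and later identifying the halves comes from \cite{LT}. Our pigeonhole arguments are a form of Lachlan's Ramsey argument \cite{La,Ch}. Reductions by matchings and blow-ups occur in \cite{JST,HSS,BH}, and Section 2 parallels results on algebraic closure in binary simple structures \cite{Ar}. The main new difficulty is that the two halves of a split vertex may or may not be adjacent.

\subsection{Preliminary results}

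We treat non-edges and edges in $V_i$ as colours $0,1\in C_{ii}$, and write $xy$ for the colour of any pair. Colours which do not occur are discarded. We write $\gr{A,x,y}$ for a graph on $A\cup\{x,y\}$. For $x,y\notin F$, the notation $x\equiv_F y$ means that $x,y$ lie in the same part and have the same colours to $F$.

\begin{thm}[\cite{Ga,LW}]\label{LW}
Up to complementation, the countable homogeneous graphs are the unions $mK_s$ of $m$ disjoint $s$-cliques, the pentagon, the grid $K_3\square K_3$, the generic $K_k$-free graphs $H_k$ $(k\ge3)$, and the random graph $H_\infty$.
\end{thm}

Writing $H_2$ for the infinite null graph, the infinite \emph{primitive} graphs are the $H_k$ and their complements. The \emph{imprimitive} ones are the $mK_s$ with $m,s\ge2$ and their complements. We always take imprimitive parts in the form $mK_s$, and call their components \emph{cells}.

\begin{thm}[\cite{JST}]\label{bip}
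In a finite homogeneous $2$-graph with null parts, either there is one colour between the parts, or there are two and one of them is a perfect matching.
\end{thm}

Throughout, $G$ is a countable homogeneous $n$-graph, $\Gamma=\Aut(G)$, and $\Gamma_F$ is the subgroup fixing each member of $F$. Each colour is a single orbit on pairs. For a finite set $F$ of vertices, the orbits of $\Gamma_F$ on $G-F$ are the classes of $\equiv_F$. We call them the \emph{loci} over $F$. Each is a homogeneous graph. We shall use the existence of finite triangle-free graphs of arbitrarily large chromatic number \cite{My}.

\begin{lem}\label{loci}
An infinite locus in a primitive part is primitive.
\end{lem}

\begin{proof}
Let $X$ be an infinite imprimitive locus over $F$ in a primitive part $V$. Complementing $V$ if necessary, we may assume that $X$ is complete multipartite.

Suppose that its classes are finite, and take two of them, $X_1$ and $X_2$. As $V$ is neither null nor complete, some new $e\in V$ sends one colour to a single vertex of $X_1$ and the other colour to the rest of $X_1\cup X_2$. Then some locus over $F\cup\{e\}$ meets both classes, although no automorphism fixing $e$ takes $X_1$ to $X_2$.

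So the classes are infinite, and $V=H_k$ with $k\ge3$. Take $t$ in a class $X_1$, and put $D=F\cup\{t\}$. Attach a pendant vertex to each vertex of a triangle-free graph $J$ of large chromatic number, and embed the result in $V$ with the pendant vertices in $X_1-\{t\}$. Some edge $uw$ of $J$ has $u\equiv_Dw$. Let $x$ be the pendant vertex at $w$. The path $x,w,u$ embeds in $X$, so lies in $gX$ for some $g\in\Gamma$. An automorphism fixing $D\cup gF$ now takes $w$ to $u$, and $x$ to some $y\in X_1\cap gX$. Since $uy=1$ and $ux=0$, the vertices $x,y$ lie in different classes of $gX$. So they are adjacent, which is impossible in $X_1$.
\end{proof}

\subsection{Fra\"iss\'e's Theorem and amalgamation}

A finite $n$-graph is \emph{realized} if it embeds in $G$, and \emph{omitted} otherwise. The realized graphs form $Age(G)$, and the minimal omitted ones form $O(G)$. By Fra\"iss\'e's Theorem, $G$ is determined by its age, and the ages which arise are the hereditary classes with the amalgamation property (including amalgamation over $\emptyset$).

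We also use Neumann's lemma \cite{Ne}: if $P$ and $Z$ are finite and every member of $P$ has an infinite orbit under a group, then $gZ\cap P=\emptyset$ for some $g$ in the group.

\section{Algebraic closure}

A \emph{unit} is a vertex or a cell. For a finite set $E$ of units, $\acl(E)$ is the set of units with finite $\Gamma_E$-orbit. It is finite, and $\acl$ is a closure operator. A unit is \emph{top} if it is a vertex of an infinite primitive part, or a cell of a part with infinitely many cells.

\begin{thm}\label{acl}
Let $F$ be a finite set of vertices, and $p\in\acl(F)$.
\begin{enumerate}
\item[(i)] If $p$ is top, then $\Gamma_p=\Gamma_q$ for a top unit $q$ which is a vertex of $F$ or a cell meeting $F$.
\item[(ii)] If $p$ is a vertex of an infinite cell, then $\Gamma_p=\Gamma_f$ for some $f\in F$.
\end{enumerate}
\end{thm}

Suppose that $p\notin\acl(F)$ is top, or is a vertex of a cell meeting $F$. By Lemma \ref{loci}, its $\Gamma_F$-orbit is an infinite primitive graph on which $\Gamma_F$ acts homogeneously, where an orbit of cells is regarded as a null graph. We call such an orbit \emph{simple}.

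\begin{lem}\label{map}
Let $X$ be a simple orbit over $F$, and $U$ a locus or simple orbit over $F$. If $u\in U$ and $x\in X\cap\acl(F,u)$, then $u\mapsto x$ extends to a $\Gamma_F$-invariant surjection $U\to X$. This is a bijection if $U$ is simple.
\end{lem}

\begin{proof}
Let $N(u)$ be the orbit of $x$ under $\Gamma_{F,u}$, of size $m$ say, and define $N$ on all of $U$ by invariance. Identifying elements with the same value of $N$ gives either $U$ or the null graph on its cells. The relation $N(u)\cap N(u')\ne\emptyset$ is invariant on this quotient, so defines a homogeneous graph. If $m\ge2$, then by disjoint amalgamation in $X$ this graph contains an infinite clique, an infinite independent set, and induced copies of the three-vertex path and its complement. So it is $H_\infty$. But it has no induced $K_{1,m+1}$. Hence $m=1$, and the last assertion follows from primitivity.
\end{proof}

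Call a unit \emph{minimal over $E$} if it is top, or is a vertex of an infinite cell belonging to $\acl(E)$.

\begin{lem}\label{exch}
Let $p,q$ be minimal over $E$, with $p\in\acl(E,q)-\acl(E)$. Then $q\in\acl(E,p)$. If $p,q$ lie in the same $\Gamma$-orbit, then $p=q$.
\end{lem}

\begin{proof}
If $p$ or $q$ is not top, add its cell to $E$. Choose a finite set $F$ of vertices containing the vertices of $E$ and meeting its cells. By Neumann's lemma we can arrange that $p,q\notin\acl(F)$. Lemma \ref{map} gives a $\Gamma_F$-invariant bijection $\sigma$ with $\sigma q=p$, so $q\in\acl(F,p)$. This also holds for all conjugates of $F$ under $\Gamma_{E,p}$, so $q\in\acl(E,p)$ by Neumann's lemma.

Suppose that $p\ne q$ lie in the same $\Gamma$-orbit. Choose $q'$ so that $p,q,q'$ and $p'=\sigma q'$ are distinct. If these are vertices and $qp=qp'$, then $(q,p)$ and $(q,p')$ are conjugate over $F$, which is absurd. This covers vertices of null, complete and imprimitive parts. For cells, argue in the same way with a vertex of $q$ and $\Gamma_F$-conjugate vertices of $p,p'$. In the remaining case the part contains a new vertex $e$ with $eq=eq'$ and $ep\ne ep'$. Then $\Gamma_{F,e}$ can move $q$ to $q'$, but cannot move $p$ to $p'$, again a contradiction.
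\end{proof}

\begin{lem}\label{triv}
If $p$ and the members of a finite set $S$ are minimal over $E$, and $p\in\acl(E\cup S)-\acl(E)$, then $p\in\acl(E,q)$ for some $q\in S$.
\end{lem}

\begin{proof}
Otherwise, taking $S$ as small as possible and enlarging $E$, we may assume that $S=\{f,q\}$. By Lemma \ref{exch}, over $E$ each of $p,q,f$ is algebraic over the other two, and none is algebraic over just one other. Choose $g\in\Gamma_{E,q}$ with $gf\notin\acl(E,q,f)$. Then $gp\ne p$, and $q\notin\acl(E,f,gf)$ by Lemma \ref{exch}. Over $E\cup\{f,gf\}$, both $p$ and $gp$ are interalgebraic with $q$. This contradicts the second part of Lemma \ref{exch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acl}]
We first observe that a vertex $x$ of an infinite cell $X$ is never algebraic over a set of cells and top units. Otherwise Lemmas \ref{triv} and \ref{exch}, applied over $\{X\}$, give a top $q\in\acl(x)-\acl(X)$. Lemma \ref{map} then gives an invariant map from the part of $x$ onto the orbit of $q$. It is not injective, since the part is imprimitive. So it is constant on cells, and $q\in\acl(X)$, a contradiction.

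Let $E$ consist of the cells meeting $F$ and the top vertices of $F$. Each vertex of $F$ lies in $\acl(E)$ or in an infinite cell.

(i) If $p\notin\acl(E)$, the two lemmas make a vertex of an infinite cell algebraic over $E\cup\{p\}$, contrary to the observation. So $p\in\acl(E)$, and we apply Lemmas \ref{triv} and \ref{map} over $\emptyset$.

(ii) Let $X$ be the cell of $p$. By the observation and Lemma \ref{triv}, $p\in\acl(E,X,f)$ for some $f\in F$ in an infinite cell $U$. For the same reasons $p\in\acl(X,U,f)$. Let $p'$, in the cell $X'$, be conjugate to $p$ under $\Gamma_f$. Over $\{X,X',U\}$ both $p$ and $p'$ are non-algebraic, and interalgebraic with $f$. So $p'=p$ by Lemma \ref{exch}. Thus $\Gamma_f\le\Gamma_p$, and equality follows by symmetry.
\end{proof}

\section{Reduction to basic $n$-graphs}

We call $G$ \emph{basic} if every part is infinite primitive or $\aleph_0K_{\aleph_0}$, and there is an invariant partition of $G$ into \emph{blocks} such that:
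\begin{itemize}
\item each vertex of a primitive part is a block, and every other block is a union of cells, at most one from each part;
\item members of $Age(G)$ can always be amalgamated without identifying any vertices or blocks other than those identified in the common subgraph.
\end{itemize}
By Theorem \ref{acl} and Neumann's lemma, $G$ is basic if all parts are infinite and primitive and no colour is a perfect matching between two parts.

Two reductions are immediate. To \emph{duplicate} a part $V$, add a copy $\{x':x\in V\}$, joined to the other parts as $V$ is, with $x'y=xy$ for distinct $x,y\in V$ and a new colour on the pairs $xx'$. This preserves homogeneity. Since colours are orbits, every perfect matching between parts arises in this way, up to complementation and renaming of colours.

A vertex \emph{splits} a cell not containing it if it sends more than one colour to it, and we then call the part of that cell \emph{split}. An unsplit part $mK_s$ is a \emph{blow-up} of a null part of size $m$, each vertex being replaced by $s$ adjacent copies. Partial automorphisms project and lift, so homogeneity does not depend on $s\ge1$.

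By deleting duplicates and then blowing up, we may assume in this section that
\begin{center}
there are no perfect matchings between parts, no null or complete parts\\ with more than one vertex, and no unsplit parts with finite cells.
\end{center}

\subsection{Finite parts}

The \emph{square} is the $2$-graph formed by the corners and the sides of a square. Opposite elements are adjacent in each part, and the two colours record incidence. It is homogeneous, being an alternately coloured $8$-cycle with its distances.

\begin{lem}\label{finite}
The finite parts of $G$ make up copies of $K_1$, the pentagon, the grid and the square. Apart from the two parts of a square, a finite part is joined to any other part by a single colour.
\end{lem}

\begin{proof}
Suppose that more than one colour occurs between a finite part $V$ and a part $W$. Identify vertices of $V$ with the same colours to $W$ to obtain $V'$, and define $W'$ likewise. Each of $V',W'$ is finite, and is the whole part or the null graph on its cells. As $\Gamma$ acts on them with the same kernel, $\Aut(V')\cong\Aut(W')$.

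Suppose that $V'=V$. Then $\Aut(V)$ is not a symmetric group, as it has order $10$ or $72$, or has three subgroups of index two. So $W'=W$. If $V,W$ are both pentagons or both grids, their vertex stabilizers are Sylow $2$-subgroups of the induced group, so are conjugate, giving a perfect matching. By comparing orders, the only case with just one of them primitive is that of a grid, say $V$, with $W=2K_3$. The vertices of $V$ induce nine colourings of $W$, so each singles out one vertex in each cell. Thus $V$ is the product of the two cells. But then a vertex of $W$ has a locus in $V$ which is a prism or a hexagon, and these are not homogeneous.

So both parts are imprimitive. Say $V=mK_s$ and $|W|\le ms$. If $w\in W$ splits $t\ge1$ cells, its colouring of $V$ has at least $\binom mt s^t$ conjugates. Hence either $t=1$ and $w$ singles out one vertex, giving a perfect matching, or $t=m=s=2$, giving the square.

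Every finite imprimitive part is split, so it belongs to a square $V\cup W$. Its partner is unique, as two partners would be matched. So a vertex $z$ outside the square splits neither part. For $w\in W$, some element of $\Gamma_{w,z}$ therefore exchanges the vertices of the other cell of $W$. This element exchanges the cells of $V$, so $z$ sends one colour to $V$. The same holds for $W$.
\end{proof}

Adding or removing such components does not affect homogeneity, so we now assume that all parts are infinite.

\subsection{Finite cells}

Define a block to be the union of all top units with a given stabilizer. It contains at most one cell from each part. A vertex of a primitive part is a block by itself, since otherwise that part would be matched to another, or be null or complete.

Let $\Phi$ be the finite set of cells which are not top, and let $\Delta$ be the kernel of the action of $\Gamma$ on $\Phi$. By Theorem \ref{acl}, an infinite locus is primitive, or has infinitely many cells, or is a finite union of infinite subsets of members of $\Phi$. In the first two cases it has no proper invariant partition into finitely many classes. This gives the following.

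\begin{itemize}
\item[($\dagger$)] Let $y\notin\acl(F)$, and let $\Lambda\le\Delta_F$ be normal of finite index in $\Gamma_F$. The $\Lambda$-orbit of $y$ is its locus over $F$, intersected with its cell if that cell lies in $\Phi$.
\end{itemize}

\begin{lem}\label{cells}
Every finite cell has size two and is a block.
\end{lem}

\begin{proof}
Let $X$ be a finite cell of $V$, split by $y$. If $y\in\acl(X)$, then by Theorem \ref{acl} it lies in a finite cell $Y$ of the same block. Then $X\cup Y$ is homogeneous, and Theorem \ref{bip} gives a perfect matching between the two parts. So $y\notin\acl(X)$, and by Theorem \ref{acl}, $y\notin\acl(z)$ for every $z\ne y$ in the block of $X$. Apply ($\dagger$) to the pointwise stabilizer $\Lambda$ of $X$ in $\Delta_z$. We get $\Delta_z=\Lambda\Delta_{z,y}$, so $\Delta_z$ preserves the colouring which $y$ induces on $X$. If $y\notin\bigcup\Phi$, the same holds for $\Gamma_z$.

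Let $\tau$ transpose two vertices of $X$ having different colours to $y$. Let $z\ne y$ be a further vertex of the block, in a part $W$. We claim that $\tau$ is not an automorphism of $V\cup W$. If it were, take conjugates $(X_t,z_t,\tau_t)$ in more than $|\Gamma:\Delta|$ different blocks, and $g_t\in\Gamma$ agreeing with $\tau_t$ on all these cells and vertices. Some $g_t^{-1}g_{t'}$ with $t\ne t'$ lies in $\Delta$. A conjugate of it lies in $\Delta_z$ and agrees with $\tau$ on $X$, a contradiction.

Taking $W=V$ shows that $|X|=2$. If another part $W$ meets the block, the claim shows that some vertex of $W$ splits $X$, and we may take $y\in W$. Then $\Gamma_z$ fixes $X$ pointwise, so there is an invariant map $W\to V$. It is not constant on cells, as $\Gamma_X$ is transitive on $X$. So it is a perfect matching, a contradiction.
\end{proof}

\subsection{Merging and doubling}

Suppose that some infinite complete parts of a homogeneous $G'$ are arranged in disjoint rectangular arrays. Let $\Sigma$ be the product of the symmetric groups on the columns of the arrays. Suppose that:
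\begin{itemize}
\item parts in the same row are joined by the single colour $0$;
\item between two rows of an array, no colour occurs both within a column and across columns;
\item relabelling the parts by any member of $\Sigma$ preserves $Age(G')$.
\end{itemize}
To \emph{merge} is to make each row into a single part. The result is homogeneous. Indeed each member of $\Sigma$ is induced by an automorphism, and every finite partial automorphism moves the old parts in accordance with some member of $\Sigma$.

\begin{lem}\label{merge}
Let $G'$ be obtained from $G$ by making each member of $\Phi$ a part. Then $G'$ is homogeneous, and $G$ arises from it by merging.
\end{lem}

\begin{proof}
We show by induction on $|A|$ that if $g\in\Gamma$ fixes each member of $\Phi$ meeting $A$, then $g\in\Delta\Gamma_A$. To add a vertex $y$ to $A$, we may assume that $g\in\Gamma_A$. If $y\in\acl(A)$, then $gy=y$ by Theorem \ref{acl} and Lemma \ref{cells}. Otherwise $gy$ lies in the $\Delta_A$-orbit of $y$ by ($\dagger$). This completes the induction. It follows that every finite partial automorphism of $G'$ extends to a member of $\Delta$.

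Colour the pairs from $\Phi$ by their $\Gamma$-orbits. Suppose that $(X,Y_t)$ and $(X',Y_t)$ have the same colour for $t=1,\ldots,r$, where $X\ne X'$. Fix $x\in X$ and $x'\in X'$. Since $G'$ is homogeneous, $\Delta$ is transitive on $Y_t$ and on $X\times X'$. Hence there are $y_t\in Y_t$ with $xy_t=x'y_t$, and some automorphism fixes all the $Y_t$ and takes $X$ to $X'$. Thus $\Gamma$ acts homogeneously on $\Phi$. By Theorem \ref{bip}, the sets of cells of two parts are either matched or joined by a single colour. The matchings define the arrays, and $\Gamma$ induces the whole of $\Sigma$.
\end{proof}

Now take a basic $G''$ and a set of its null parts $V_i$, $i\in I$. Suppose we are given permutations $\tau_i$ of $C_{ij}$ for $i\in I$ and $j\ne i$, with $\tau_i^2=1$, such that $\tau_i$ and $\tau_j$ commute on $C_{ij}$ when $i,j\in I$. Suppose that $Age(G'')$ is closed under \emph{switching}, that is, applying $\tau_i$ to all the colours between one vertex of $V_i$ and the other parts. To \emph{double} a member of the age, give each $x\in V_i$ a mate $\bar x$, adjacent only to $x$ in $V_i$, with $\bar xy=\tau_i(xy)$ for all $y\notin V_i$.

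The subgraphs of doubles form an amalgamation class. To see this, close the given graphs under mates, choose compatible transversals, amalgamate these, and double. We say that the limit arises from $G''$ by doubling.

\begin{lem}\label{double}
The graph $G'$ of Lemma \ref{merge} arises from a basic graph by doubling.
\end{lem}

\begin{proof}
Regard the vertices of $\bigcup\Phi$ as singleton blocks. By Theorem \ref{acl} and Lemma \ref{cells}, a block algebraic over $A$ meets $A$, and a vertex algebraic over $A$ lies in $A$ or in a two-element cell meeting $A$. So by Neumann's lemma, the finite subgraphs of $G'$ containing no two-element cell form the age of a basic graph. If $\{x,\bar x\}$ is a cell, then $xy$ determines $\bar xy$, since colours are orbits. This defines the maps $\tau_i$, which have the required properties.
\end{proof}

\section{Twin realization}

In this section and the next, $G$ is basic. The colours occurring within blocks are called \emph{inner}.

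A \emph{pointed graph} is a finite $n$-graph on which the inner colours define an equivalence relation, with a \emph{root} chosen in each class. A subset is \emph{closed} if it contains the roots of its members. A \emph{leaf} is a vertex which is not the root of any other. A \emph{constraint} is an omitted pointed graph whose proper closed subgraphs are all realized, and it is \emph{large} if it has at least four leaves. If all parts are primitive, then every vertex is both a root and a leaf, and the constraints are just the members of $O(G)$.

From now on graphs are pointed and subgraphs are closed. Amalgamations identify no new vertices or blocks.

A \emph{diagram} $P=(A;x,y)$ consists of realized graphs $\gr{A,x}$ and $\gr{A,y}$ with a common closed subgraph $A$. We write $P[c]$ for their union with $xy=c$. The colour $c$ is a \emph{solution} if $P[c]$ is realized and is pointed by the given roots. The set $S(P)$ of solutions is non-empty. The \emph{base} of $P$ is its restriction to $x,y$ and their roots.

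Two leaves in the same part are \emph{siblings} if both are roots or they have the same root. Their \emph{twin colour} is $0$ in the first case and $1$ in the second. They are \emph{twins} if they are joined by this colour and have the same colours to all other vertices. In an imprimitive part, the twin colour solves every diagram whose two vertices are siblings.

Call a primitive part \emph{loose} if one colour solves all diagrams with $x,y$ in that part. By complementing, we take this colour to be $0$. Otherwise call the part \emph{rigid}, so that both $\{0\}$ and $\{1\}$ are solution sets. A rigid part cannot have both a complete locus and a null locus, since conjugates of them would meet in an infinite locus. So after complementing, all of its loci contain non-edges.

With these conventions, \emph{any leaf of a realized graph can be given a twin}. In particular, by Lemma \ref{loci} every locus in a primitive part is some $H_k$.

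\begin{thm}\label{twin}
No large constraint contains two siblings joined by their twin colour.
\end{thm}

\subsection{Splitting a vertex}

The following lemma isolates the device from \cite{LT} mentioned in the introduction.

\begin{lem}\label{split}
Let $P=(D;x,y)$ and $Q=(F\cup\{e\};x,y)$ extend the same diagram $(F_0;x,y)$, where $F_0=D\cap F$, and $F$ and $F_0\cup\{e\}$ are closed. Suppose that $P$ and $(F;x,y)$ extend to realized graphs $\gr{D,x,y,u,w}$ and $\gr{F,x,y,u,w}$ which agree on their common vertices. Suppose that $u,w$ are copies of $e$ over $F$, that $u\equiv_Dw$, and that $ux=ex$ and $wy=ey$. Then $S(P)\cap S(Q)\ne\emptyset$.
\end{lem}

\begin{proof}
Amalgamate the two graphs. Then $u\equiv_{D\cup F}w$. So on identifying $u$ with $w$, the graphs $\gr{D,F,u,x}$ and $\gr{D,F,w,y}$ form a diagram containing both $P$ and $Q$.
\end{proof}

\begin{lem}\label{three}
A constraint with at least three vertices in a rigid part is a copy of $K_3$ in that part.
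\end{lem}

\begin{proof}
Let $B$ be a counterexample, for the part $V_i$. As $V_i=H_k$ with $k\ge3$, we have $|B|>3$. Choose $x,y,e\in B\cap V_i$, with $xy=0$ if possible. Put $\rho=xy$ and $F=B-\{x,y,e\}$, and let $Q$ be the diagram with $Q[\rho]=B$. Take $P=(D;x,y)$ with $S(P)=\{\rho\}$.

By amalgamation, extend $B-\{e\}$ to a realized graph $\gr{F,x,y,u,w}$, where $u,w$ are copies of $e$ over $F$ with $ux=ex$ and $wy=ey$. Since $B$ is omitted, $uy\ne wy$ and $ux\ne wx$. Put $r=uw$.

Let $J$ be a large null graph if $r=0$, and a triangle-free graph of large chromatic number if $r=1$. For each ordered pair $(u',w')$ of colour $r$ in $J$, add vertices $x',y'$ which are joined to $u',w'$ as $x,y$ are to $u,w$, and have no other neighbours in $J$. Let the new vertices form independent sets $X$ and $Y$, joined to each other by $\rho$. Each new vertex has just one neighbour in $J$. So the graph is triangle-free if $\rho=0$. If $\rho=1$ it is $K_4$-free, and $V_i$ contains the triangle $xye$. In both cases it embeds in $V_i$.

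Using twins, enlarge $P[\rho]$ to $\gr{D,X,Y}$, and amalgamate this with $\gr{J,X,Y}$. Some pair $(u',w')$ of colour $r$ in $J$ has $u'\equiv_Dw'$. Lemma \ref{split} now gives $\rho\in S(Q)$, a contradiction.
\end{proof}

\subsection{Proving the twin realization theorem}

Only non-edges in rigid parts need attention. We use the following set-up.

\begin{itemize}
\item[($*$)] $Q=(F\cup\{e\};x,y)$ is a diagram with $x,y$ in a rigid part $V_i$ and $0\notin S(Q)$. The leaf $e$ lies in $V_k$ with $k\ne i$, and $(ex,ey)=(a,b)$. There are $F_0\subseteq F$, with $F_0\cup\{e\}$ closed, and colours $\alpha,\beta$ such that:
\begin{enumerate}
\item[(1)] $Q[0]$ becomes realized if $(ex,ey)$ is changed to $(a,\beta)$ or to $(\alpha,b)$;
\item[(2)] $\gr{F_0,e,x,x',y,y'}$ is realized, where $\{x,x',y,y'\}$ is independent, $x'\equiv_{F_0}x$, $y'\equiv_{F_0}y$, and $(ex',ey')=(\alpha,\beta)$.
\end{enumerate}
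\end{itemize}

Given ($*$), take $P=(D;x,y)$ with $S(P)=\{0\}$. By amalgamation we may assume that it extends $(F_0;x,y)$. A \emph{splitting over $D$} is a realized extension $\gr{D,x,y,u,w}$ of $P[0]$ in which $u,w$ are copies of $e$ over $F_0$, $u\equiv_Dw$, and
\[ (ux,uy)=(a,\beta),\qquad (wx,wy)=(\alpha,b). \]
Splittings over $F$ are defined likewise, with $u,w$ copies of $e$ over $F$. They exist by (1). To obtain one over $D$, give $x,y$ twins $x',y'$ in $P[0]$ and amalgamate with the graph in (2), getting
\begin{equation}\label{De}
\gr{D,e,x,x',y,y'}.
\end{equation}
Then amalgamate $\gr{D,e,x,y'}$ and $\gr{D,e,x',y}$ over their copies of $P[0]$.

By Lemma \ref{split}, a splitting over $D$ and a splitting over $F$ never have the same value of $uw$. \emph{Hence $V_k$ is rigid, $uw$ is constant on splittings of each kind, and $\gr{F_0,x,y,u,w}$ is realized with both values of $uw$.}

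Suppose that $B=Q[0]$ is a large constraint with a non-edge $xy$ in a rigid part. For any further leaves $e\ne e'$, we obtain ($*$) with $F=B-\{x,y,e\}$ and $F_0=F-\{e'\}$, as follows. Take $x'\equiv_Fx$ and $y'\equiv_Fy$, and let $xy$ be the only edge among these four vertices. By Lemma \ref{three}, $\gr{F,x,x',y,y'}$ is realized. Amalgamate it with $Q[1]$ to define $\alpha=ex'$ and $\beta=ey'$. Then (1) holds, and (2) follows from Lemma \ref{three} because $B-\{e'\}$ is realized.

\begin{lem}\label{distinct}
If a large constraint contains a non-edge $xy$ in a rigid part, then its other vertices lie in distinct rigid parts. In particular, no constraint contains both a non-edge in one primitive part and two vertices of another.
\end{lem}

\begin{proof}
We have just seen that all the leaves, and hence all the vertices, lie in rigid parts. Suppose that $e,e'\in V_k$, and let $r$ be the value of $uw$ in splittings over $D$. Then $\gr{F,x,y,u,w}$ with $uw=r$ is omitted, and any constraint in it contains $u,w$ and $e'$. By Lemma \ref{three}, $r=1$ and $V_k$ is triangle-free.

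Enlarge $P[0]$ by twins to $\gr{D,x_1,x_2,x_3,y_1,y_2,y_3}$. By (\ref{De}), twins and amalgamation, we can add copies $v_1,v_2,v_3$ of $e$ over $D$ with
\begin{equation}\label{pattern}
(v_tx_t,v_ty_t)=(a,\beta),\qquad (v_tx_s,v_ty_s)=(\alpha,b)\quad(s\ne t).
\end{equation}
Two of the $v_t$ are non-adjacent. They give a splitting over $D$ with $uw=0$, a contradiction.
\end{proof}

Let $X,U$ be loci over $F$ in different primitive parts, and let $C$ be the set of colours between them. For $s,t\in C$, write $s\sim_Xt$ if some vertex of $U$ sends the colours $s,t$ to the ends of a non-edge of $X$. Define $\sim_U$ symmetrically. Both relations are reflexive and symmetric.

\begin{lem}\label{mid}
There is $\gamma\in C$ with $\gamma\sim_Xs$ for all $s\in C$. For each $a\in C$ there is then $\delta\in C$ with $\delta\sim_Ua$, $\delta\sim_U\gamma$ and $\delta\sim_Xa$.
\end{lem}

\begin{proof}
Fix $u\in U$, and choose a vertex of $X$ joined to $u$ by each colour. Since $X$ is some $H_k$, it has a further vertex $x$ adjacent to none of these. Put $\gamma=ux$.

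If $a\sim_U\gamma$, take $\delta=a$. Otherwise vertices of $U$ joined to a vertex of $X$ by $a$ and $\gamma$ are always adjacent, so $U$ is not null. Take $y\in X$ and non-adjacent $w,u_1\in U$ with $yw=yu_1=a$. Take $u_2\in U$ adjacent to $u_1$ but not to $w$. Consider $\gr{F,x,y,u_1,u_2}$, where $x\equiv_Fy$, $xy=0$, $xu_1=a$ and $xu_2=\gamma$. A constraint in it must contain $x$ and $y$, and so by Lemma \ref{distinct} at most one of $u_1,u_2$. As $a\sim_Xa$ and $\gamma\sim_Xyu_2$, there is none. Amalgamate this graph with $\gr{F,w,y,u_1,u_2}$, and put $\delta=xw$.
\end{proof}

Call $(s,t)\in C^2$ \emph{$X$-bad} if $s\not\sim_Xt$, although the corresponding triangle is realized when $F$ is ignored. Define \emph{$U$-bad} similarly.

\begin{lem}\label{bad}
Assume $(*)$ with $F_0=\emptyset$, and let $U$ be the locus of $e$ over $F$. Then $(a,\alpha)$ is $U$-bad relative to the locus of $x$, or $(\beta,b)$ is $U$-bad relative to the locus of $y$.
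\end{lem}

\begin{proof}
Take independent sets $\{x_t,y_t:t\le N\}$ and $\{v_t:t\le N\}$, coloured as in (\ref{pattern}). All triangles in this graph are realized, by (2), twins, and the fact that $\gr{x,y,u,w}$ is realized with $uw=0$. By Lemmas \ref{three} and \ref{distinct}, so is the whole graph. Amalgamate it with the enlargement of $P[0]$ by twins. For large $N$, two of the $v_t$ agree over $D$. So splittings over $D$ have $uw=0$.

Therefore $\gr{F,x,y,u,w}$ with $uw=0$ is omitted. A constraint in it contains $u,w$, and by Lemma \ref{distinct} at most one of $x,y$. So $\gr{F,x,u,w}$ or $\gr{F,y,u,w}$ is omitted, while $\gr{x,u,w}$ and $\gr{y,u,w}$ are realized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twin}]
A counterexample gives ($*$), where we may shrink $F_0$ to $\emptyset$ since $e$ lies in a rigid part. By Lemma \ref{bad} there are loci $X,U$ over $F$, in different rigid parts, with a $U$-bad pair.

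Suppose that $(a,b)$ is $X$-bad and $a\sim_X\delta\sim_Xb$. By Lemma \ref{three}, ($*$) holds with $x,y\in X$, $e\in U$, $F_0=\emptyset$ and $\alpha=\beta=\delta$. So $(a,\delta)$ or $(\delta,b)$ is $U$-bad. The same rule holds with $X$ and $U$ exchanged.

Apply this rule twice, using the first part of Lemma \ref{mid} for $U$ and then for $X$. We obtain an $X$-bad pair, and then a $U$-bad pair of the form $(a,\gamma)$. Apply it once more with the colour $\delta$ of Lemma \ref{mid}. Then $(a,\delta)$ or $(\delta,\gamma)$ is $X$-bad, although $a\sim_X\delta\sim_X\gamma$.
\end{proof}

\begin{cor}\label{default}
Let $(A;u,w)$ be a diagram with $u,w$ siblings, and $(Z;u,w)$ a subdiagram. Suppose that every vertex with different colours to $u,w$ is a leaf of the first diagram and lies in $Z$. If the twin colour solves $(Z;u,w)$, then it solves $(A;u,w)$. Otherwise $1$ is the only solution of each.
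\end{cor}

\begin{proof}
A constraint in which $uw$ is the twin colour has at most one further leaf. So it lies within $\gr{Z,u,w}$, or has $u,w$ as twins, and the latter is impossible. The twin colour can only fail in a rigid part, where the other colour is $1$.
\end{proof}

\section{Non-complication for basic $n$-graphs}

A \emph{piece} of a diagram $(A;x,y)$ is its restriction to $x,y$, at most one further vertex, and their roots.

Fix a base $R=(A_0;x,y)$, and consider the solution sets of all diagrams with this base. Call the minimal ones \emph{atoms}, and their members \emph{atomic}. Diagrams with a common solution $c$ can be amalgamated over $R[c]$. Hence every non-empty intersection of solution sets contains an atom, and an atom is contained in every solution set which it meets.

\begin{thm}\label{noncomp}
\begin{enumerate}
\item[(i)] If $Q$ has base $R$ and $c$ is atomic, then $Q[c]$ is not a large constraint. So an atomic colour which solves all the pieces of a diagram solves the diagram.
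\item[(ii)] If every two members of a family of pieces with base $R$ have a common solution, then the whole family has a common atomic solution.
\end{enumerate}
\end{thm}

\subsection{Large constraints}

Let $x'\equiv_{A_0}x$ be a sibling of $x$, joined to it by the twin colour. For $c,c'\in S(R)$, write $c\sim_xc'$ if $\gr{A_0,x,x',y}$ is realized with $xy=c$ and $x'y=c'$. Define $\sim_y$ likewise, and call $c,c'$ \emph{close} if both relations hold. The colours close to a given colour form an intersection of two solution sets.

\begin{lem}\label{conn}
If $P,P'$ have base $R$, then $S(P)\cap S(P')$ is connected under closeness.
\end{lem}

\begin{proof}
Let $P=(A;x,y)$ and $P'=(A';x,y)$, and let $c,c'$ solve both. Put $xy=c$ and $x'y=c'$, where $x'$ is a copy of $x$ over $A$ and over $A'$. By Corollary \ref{default}, $\gr{A,x,x',y}$ and $\gr{A',x,x',y}$ are realized with the same value of $xx'$. Amalgamating them gives a single diagram which contains $P,P'$ and is solved by $c$ and $c'$. So it suffices to show that $S(P)$ is connected.

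If $x,y$ lie in the same part, or neither lies in a rigid part, then any two members of $S(R)$ are close. Otherwise say that $x$ lies in a rigid part. Then $S(P)$ is the set of colours from $y$ to the locus of $x$ over $A$. The first argument in Lemma \ref{mid} gives $\gamma\in S(P)$ with $\gamma\sim_xa$ for all $a\in S(P)$. If the part of $y$ is not rigid, then each $a$ is close to $\gamma$. If it is rigid, Lemma \ref{mid} gives $\delta\in S(P)$ close to both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncomp}(i)]
Suppose that $Q[c_0]$ is a large constraint with $c_0$ atomic. Write $Q=(F\cup\{e\};x,y)$ with $e$ a leaf. Let $F_0$ consist of $A_0$ and the root of $e$, if this is not $e$ itself. Then $F_0\ne F$. So the set
\[ I=S(F;x,y)\cap S(F_0\cup\{e\};x,y) \]
contains $c_0$ as well as $S(Q)$. By Lemma \ref{conn} there is a path of close colours in $I$ from $c_0$ to $S(Q)$. Each interior term in turn can be replaced by an atomic colour, since lying in $I$ and being close to both neighbours defines an intersection of solution sets. Hence there are close colours $c\in I-S(Q)$ and $c'\in S(Q)$ with $c$ atomic.

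Let $P=(D;x,y)$ have the atom containing $c$ as its solution set, so that $S(P)\cap S(Q)=\emptyset$. Amalgamating over $R[c]$, we may assume that $P$ extends $(F_0;x,y)$.

Give $x,y$ twins $x',y'$ in $(F;x,y)[c]$, and then change $xy$ to $c'$. The result is realized, by Theorem \ref{twin} and closeness. Amalgamate it with $Q[c']$ to get $\gr{F,e,x,x',y,y'}$.

In the subgraph $\gr{F_0,e,x,x',y,y'}$, change $xy$ back to $c$. This graph is also realized. For a constraint in it would contain $x$ and $y$. If it contained $x'$ or $y'$, then by Theorem \ref{twin} it would consist of $R[c]$ and a twin. Otherwise it would lie in $\gr{F_0,e,x,y}$, which is realized as $c\in I$. Amalgamate this graph with $P[c]$, enlarged by twins, to get $\gr{D,e,x,x',y,y'}$.

In both amalgams $xy'=x'y=c$. Reading off the colours of $e$ over these two pairs gives diagrams $(F\cup\{x,y\};u,w)$ and $(D\cup\{x,y\};u,w)$ with
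\[ xy=c,\qquad (ux,uy)=(ex,ey'),\qquad (wx,wy)=(ex',ey). \]
They agree over $F_0\cup\{x,y\}$, and only $x$ and $y$ can distinguish $u$ from $w$. By Corollary \ref{default} they have a common solution. So $S(P)\cap S(Q)\ne\emptyset$ by Lemma \ref{split}, a contradiction.

For the last assertion, a constraint which contains $x,y$ and is not large lies within a piece.
\end{proof}

\subsection{The Helly property}

\begin{lem}\label{helly}
Let $Q=(F\cup\{e\};x,y)$ and $P_s=(D_s;x,y)$, $1\le s\le m$, all extend the diagram $(F;x,y)$. Suppose that the $P_s$ have a common solution, and that each has a common solution with $Q$. Then all $m+1$ diagrams have a common solution.
\end{lem}

\begin{proof}
Let $c$ solve every $P_s$, and let $c_s$ solve $Q$ and $P_s$. Amalgamate the graphs $Q[c_s]$ over $\gr{F,e,y}$, calling the copies of $x$ by the names $x_1,\ldots,x_m$. Next amalgamate $\gr{F,y,x_1,\ldots,x_m}$ with $(F;x,y)[c]$ over $\gr{F,y}$.

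We may assume that $xx_s$ is the twin colour whenever $c\sim_xc_s$. This is automatic in an imprimitive part. In a primitive part, Theorem \ref{twin} shows that deleting such an edge could only create a constraint with one further leaf. That leaf cannot be $y$, as $c\sim_xc_s$. It cannot lie in $F$, as $x\equiv_Fx_s$. It cannot be an $x_t$, as the part is some $H_k$.

Now amalgamate the two graphs, assigning some colour to $ex$. By Corollary \ref{default}, $\gr{D_s,x,x_s,y}$ is realized with $x_s\equiv_{D_s}x$ and the chosen value of $xx_s$. Amalgamate it with $\gr{F,e,x,x_s,y}$. This joins $e$ to $D_s$ so that $\gr{D_s,e,x,y}$ and $\gr{D_s,e,x_s}$ are both realized.

Finally amalgamate the graphs $\gr{D_s,e,x,y}$ over $\gr{F,e,x,y}$. Do this one pair at a time, taking roots before the other members of their blocks, and always choose a solution which is atomic for the base of that pair. Let $D=\bigcup D_s$.

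In $\gr{D,e,x}$, restore $ex$ to its value in $Q$, which equals $ex_s$. A constraint created in this way contains $e$ and $x$, and lies in no $\gr{D_s,e,x}$. So it has leaves in two different sets $D_s-F$. It is therefore large and has two leaves joined by an atomic colour, contrary to Theorem \ref{noncomp}(i). Hence $(D\cup\{e\};x,y)$ is a diagram containing $Q$ and all the $P_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncomp}(ii)]
It suffices to find a common solution. There are finitely many pieces, say $P_0,\ldots,P_m$, and by induction $P_1,\ldots,P_m$ have a common solution. If $P_0$ has at most one vertex outside the base, we are done by Lemma \ref{helly}.

Otherwise $P_0$ has two such vertices, a leaf $e$ and its root $e_0$. Put $F=A_0\cup\{e_0\}$. By Lemma \ref{helly}, some $c$ solves $(F;x,y)$ and $P_1,\ldots,P_m$. Amalgamate $(F;x,y)$ with $P_s$ over $R[c]$ to obtain a diagram $P_s'$ solved by $c$. An atomic colour in $S(P_0)\cap S(P_s)$ solves every piece of $P_s'$, and hence solves $P_s'$ by (i). So Lemma \ref{helly} applies to $P_0,P_1',\ldots,P_m'$ over $F$.
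\end{proof}

\section{Characterization of homogeneous $n$-graphs}

Fix non-empty finite colour sets, with $C_{ii}\subseteq\{0,1\}$. Designate some parts as imprimitive, and some colours between these parts as inner. In an imprimitive part $C_{ii}=\{0,1\}$, and only $1$ is inner. A finite $n$-graph is \emph{admissible} if its inner colours define an equivalence relation.

Let $\F$ be a family of pairwise non-embeddable admissible graphs, each with at least three vertices. Let $Forb(\F)$ be the class of admissible graphs embedding no member of $\F$. Define constraints, diagrams and solutions as before, reading `realized' as `in $Forb(\F)$'. Thus each constraint consists of a member of $\F$ together with its roots. A colour $c$ is \emph{free} for a base $R$ if no large constraint has the form $Q[c]$, where $Q$ has base $R$.

\begin{thm}\label{basic}
$Forb(\F)$ is the age of a basic homogeneous $n$-graph with the designated imprimitive parts and inner colours if and only if:
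\begin{enumerate}
\item[(o)] each three-vertex member of $\F$ lying within one part is complete or null;
\item[(i)] whenever the vertices of a diagram are covered by two pieces, possibly equal, these pieces have a common solution;
\item[(ii)] every family of pieces with the same base, any two of which have a common solution, has a common solution which is free.
\end{enumerate}
The age of every basic homogeneous $n$-graph has this form.
\end{thm}

\begin{proof}
If $G$ is basic, its age is $Forb(\F)$, where $\F$ consists of the admissible members of $O(G)$. Then (o) holds by Theorem \ref{LW}, (i) by amalgamation, and (ii) by Theorem \ref{noncomp}.

Conversely, let $P$ be a diagram. By (i), any two of its pieces have a common solution, so by (ii) they all have a free common solution $c$. A constraint in $P[c]$ would contain $x$ and $y$. It is not large, as $c$ is free, so it lies within a piece, which is impossible. Hence every diagram has a solution.

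Given any amalgamation problem in $Forb(\F)$, choose roots first in the common subgraph and then in the two factors. Solving one diagram at a time, roots first, we obtain an amalgam which identifies no new vertices or blocks. So the Fra\"iss\'e limit exists, its parts are infinite, and the designated ones are $\aleph_0K_{\aleph_0}$. The others are primitive by (o) and Theorem \ref{LW}.
\end{proof}

Condition (i) involves at most eight vertices, whatever the number of parts and colours. The solutions of a piece depend only on constraints with at most three leaves.

\begin{thm}\label{all}
Up to complementing parts and renaming colours, the countable homogeneous $n$-graphs, for all finite $n$, are exactly the structures obtained from one of those in Theorem \ref{basic}, possibly empty, by the following steps in order:
\begin{enumerate}
\item doubling a set of null parts;
\item merging arrays of complete parts;
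\item adjoining copies of $K_1$, the pentagon, the grid and the square, joined to all other parts by single colours;
\item shrinking the cells of some unsplit parts, each part to a finite cell size $s\ge1$;
\item duplicating parts.
\end{enumerate}
Any of the steps may be vacuous.
\end{thm}

\begin{proof}
Section 3 shows that each step preserves homogeneity. Its opening reductions, followed by Lemmas \ref{finite}, \ref{merge} and \ref{double}, undo the steps in reverse order.
\end{proof}

For primitive parts there is no need for roots. Given $a\in C_{ik}$ and $b\in C_{jk}$, let $T^k_{ij}(a,b)$ be the set of $c\in C_{ij}$ such that the triangle on $x\in V_i$, $y\in V_j$, $z\in V_k$ with $(xz,yz,xy)=(a,b,c)$ is not in $\F$. The indices need not be distinct. These sets are the solution sets of the three-vertex pieces, so Theorem \ref{basic} becomes the following.

\begin{cor}\label{prim}
$\F=O(G)$ for a countable homogeneous $n$-graph $G$ with infinite primitive parts and no perfect matchings between parts if and only if \textup{(o)} holds and, for all $i,j,k,l$:
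\begin{enumerate}
\item[(i)] the sets $T^k_{ij}(a,b)$ are non-empty, and
\[ T^k_{ij}(a,b)\cap T^l_{ij}(a',b')=\emptyset\iff T^i_{kl}(a,a')\cap T^j_{kl}(b,b')=\emptyset; \]
\item[(ii)] every pairwise intersecting family of these subsets of $C_{ij}$ has a common element which occurs between $V_i$ and $V_j$ in no member of $\F$ with more than three vertices.
\end{enumerate}
\end{cor}

For null parts, two disjoint sets in (i) amount to an omission set in the sense of \cite{LT}. In general the corollary gives a recipe for all examples with these parts. First choose triangles satisfying (o) and (i), so that pairwise intersecting families have common elements. Next reserve one common element for each maximal such family. Then add any antichain of larger graphs which avoid the reserved colours and the chosen triangles. With imprimitive parts, Theorem \ref{basic} is a test on $\F$ rather than such a recipe, since different choices of roots must describe the same class.

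\begin{cor}
Let $G$ be as in Corollary \ref{prim}, with all $|C_{ij}|\le2$. Then $O(G)$ is finite, and after complementing parts each of its members meets each part in a clique. If $n=2$, then after also naming the colours suitably, $O(G)$ consists of complete graphs.
\end{cor}

\begin{proof}
Use the conventions of Section 4. Any partition of $H_k$ into two non-empty sets is crossed by a non-edge, and also by an edge if $k\ge3$. So an omitted triangle with exactly two vertices in $V_i$ has equal colours $c$ to the third vertex. Since twins exist, the two vertices are adjacent. Call this triangle $t_i(c)$. Together with Theorem \ref{twin}, this proves the statement about cliques. By (ii), a large constraint is determined by its number of vertices in each part. As antichains in $\mathbb N^n$ are finite, so is $O(G)$.

Let $n=2$ and $c\ne c'$. The triangles $t_i(c)$ and $t_i(c')$ are not both in $O(G)$, since $H_k$ is not bipartite for $k\ge3$. If $t_0(c)$ and $t_1(c')$ were in $O(G)$, then (i) would put $t_0(c')$ there too. So the sets $T^k_{01}(a,b)$ intersect pairwise. By (ii), some colour of $C_{01}$ occurs in no member of $O(G)$, and we take it as the non-edge.
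\end{proof}

This extends Rose's result on two random or two triangle-free parts to all pairs of infinite primitive parts. We finish with two examples of behaviour which does not occur for null parts.

\begin{eg}
Let $n=2$, $C_{00}=C_{11}=\{0,1\}$ and $C_{01}=\{+,-,\ast\}$. Forbid a vertex from sending equal signs to an edge, or opposite signs to a non-edge, of the other part. Every $T^k_{01}(a,b)$ contains $\ast$. The two intersections in Corollary \ref{prim}(i) are empty exactly when $i=j\ne k=l$ and $a,b,a',b'$ are signs with negative product. So the conditions hold, and we obtain two rigid random parts. Reading $+,0,\ast,1,-$ as the distances $1,\ldots,5$ gives a bipartite metrically homogeneous graph from Cherlin's catalogue \cite{Ch2}. Thus Theorem \ref{twin} does not extend to triangles.
\end{eg}

\begin{eg}
Take two imprimitive parts, and let $C_{01}$ be any finite group, with no inner colours. For adjacent $x,x'\in V_0$ and adjacent $y,y'\in V_1$, require that $xy=(xy')(x'y')^{-1}(x'y)$. It suffices to impose this when $x',y'$ are roots. So there are no large constraints, each piece has the same solutions as its base, and Theorem \ref{basic} applies. The group of order two gives one of the graphs in \cite{BH}. Here four-vertex members of $\F$ use every colour, so the triangle conditions of Corollary \ref{prim} do not carry over unchanged to imprimitive parts.
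\end{eg}

\end{document}
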